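\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Zo}{\mathbb Z_0}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}

\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A simple approach to the third-order inverse problem\\[0.2cm]
with three-point boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

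{\bf Abstract.} We give simpler proofs of Bondarenko's uniqueness and existence theorems for the reconstruction of a third-order differential equation from a two-point spectrum and a three-point spectrum. The reduction to the known two-point inverse problem is carried out without Birkhoff solutions, without a study of the three-point eigenvalues of a general equation, and without auxiliary inverse problems. It uses one iteration of a Volterra equation and a comparison of infinite products with an elementary function. The argument covers both smoothness classes at once and removes the logarithmic weight from the hypotheses of the existence theorem.

\vspace{0.5cm}

\section{Introduction} \label{sec:intr}

This paper concerns the equation
\begin{equation} \label{eqv}
y''' + (py)' + py' + \ii q y = \la y, \quad x \in (0,2),
\end{equation}
with a spectral parameter $\la$ and real coefficients $p \in L_1(0,1)$, $q \in W_1^{-1}(0,1)$, extended with period~$1$. We attach to it two boundary value problems:
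$$
\mathcal L(p,q) \colon \ \ y(0) = y'(0) = y(1) = 0, \qquad \mathcal M(p,q) \colon \ \ y(0) = y(1) = y(2) = 0.
$$
Their eigenvalues, repeated according to multiplicity, are written as $\{\la_n\}_{n \ge 1}$ and $\{\mu_n\}_{n \in \Zo}$, respectively, where $\Zo := \mathbb Z \setminus \{0\}$. For $p = q = 0$, we write $\la_n^0$ and $\mu_n^0$.

\begin{ip} \label{ip:1}
Recover the pair $(p,q)$ from the spectra of $\mathcal L(p,q)$ and $\mathcal M(p,q)$.
\end{ip}

For Sturm-Liouville operators, the classical way to treat two spectra is to convert them into one spectrum and norming constants (see \cite{LG64}, and \cite{HM04} for singular potentials). For higher orders, the corresponding spectral characteristics are the Weyl-Yurko matrix and the weight numbers. Their theory was built by Yurko \cite{Yur02} and extended to distribution coefficients in \cite{Bond21, Bond23, GYB}. The three-point spectrum comes from the Boussinesq equation on the circle \cite{McK81, BK21}. Badanin and Korotyaev \cite{BK24} recovered small coefficients from this spectrum and norming constants.

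Inverse Problem~\ref{ip:1} was posed and solved, with no smallness assumption, by Bondarenko \cite{Bond3p}. Our aim is to simplify the proofs of the two main theorems of that paper. Below, a tilde marks the objects that belong to a second pair $(\tilde p, \tilde q)$ of the same class.

\begin{thm} \label{thm:uniq}
Let $\la_n + \overline{\la_k} \ne 0$ for all $n,k \ge 1$. If $\la_n = \tilde\la_n$ for $n \ge 1$ and $\mu_n = \tilde\mu_n$ for $n \in \Zo$, then $(p,q) = (\tilde p, \tilde q)$ in $L_1(0,1) \times W_1^{-1}(0,1)$.
\end{thm}

\begin{thm} \label{thm:sc}
Put $\nu := 2\pi/\sqrt 3$. Assume that complex sequences $\{\la_n\}_{n \ge 1}$ and $\{\mu_n\}_{n \in \Zo}$ have the following properties.
\begin{enumerate}
\item The numbers $\la_n$ are distinct and $\operatorname{Re}\la_n < 0$.
\item For some $p_0 \in \mathbb R$ and $\{\varkappa_n\}, \{\kappa_n\} \in l_2$,
\begin{align} \label{asla}
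\la_n & = -\bigl(\nu(n+1/6)\bigr)^3 + 2p_0\nu(n+1/6) + n\varkappa_n, \\ \label{asmu}
\mu_n & = (\nu n)^3 - 2p_0\nu n + n\kappa_n.
\end{align}
\item The products
\begin{equation} \label{prod}
\de(\la) := \frac12 \prod_{n \ge 1} \frac{\la_n - \la}{\la_n^0}, \qquad \Delta(\la) := \prod_{n \in \Zo} \frac{\mu_n - \la}{\mu_n^0}
\end{equation}
are related by
\begin{equation} \label{reld}
\de^3(-\overline{\la_n}) = \overline{\Delta(\la_n)}\, \Delta(-\overline{\la_n}), \quad n \ge 1.
\end{equation}
\end{enumerate}
Then these sequences are the spectra of $\mathcal L(p,q)$ and $\mathcal M(p,q)$ for exactly one real pair $p \in L_2(0,1)$, $q \in W_2^{-1}(0,1)$, and $\int_0^1 p\,dx = p_0$.

Assume in addition that, for some $p_1, q_0 \in \mathbb R$ and $\{\varkappa_n\}, \{\kappa_n\} \in l_2$,
\begin{align} \label{asla+}
\la_n & = -\bigl(\nu(n+1/6)\bigr)^3 + 2p_0\nu(n+1/6) + \ii q_0 - 2p_1 + \varkappa_n, \\ \label{asmu+}
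\mu_n & = (\nu n)^3 - 2p_0\nu n + \ii q_0 + \kappa_n.
\end{align}
Then $p \in W_2^1[0,1]$, $q \in L_2(0,1)$, $p(0) = p(1) = p_1$, and $\int_0^1 q\,dx = q_0$.
\end{thm}

These are Theorems 1.2 and 1.3 of \cite{Bond3p}, except that the latter requires $\{\kappa_n \ln|n|\} \in l_2$ in both parts. Without the logarithm, conditions 2 and 3 are also necessary, as is shown in \cite{Bond3p}. Hence they characterize the spectra subject to condition~1. We do not use the necessity.

We keep the general plan of \cite{Bond3p}, which is a reduction to the two-point inverse problem, and we quote the earlier theorems on that problem, as \cite{Bond3p} does (Propositions~\ref{prop:Weyl} and~\ref{prop:sc}). The identities \eqref{idD} and \eqref{idDD}, formula \eqref{defbe} for the weight numbers, and the interpolation argument that ends Section~\ref{sec:exist} are also due to \cite{Bond3p}. They are proved here again.

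What we change is the analytic part. In \cite{Bond3p}, it rests on Birkhoff solutions with $l_2$-estimates of the remainders, on the counting and asymptotics of the three-point eigenvalues, and on a comparison with two auxiliary equations, one of which is found by solving another inverse problem. We replace all this by two observations on the ratio $\Delta/(\de\de^\star)$, where $\de^\star(\la) = \overline{\de(-\overline\la)}$.
\begin{itemize}
\item For the characteristic functions of any equation \eqref{eqv}, this ratio equals $\sqrt3\,r + o(1)$ at $\la = \ii r^3$, $r \to +\infty$. Only the dominant exponential is involved, so Gronwall's inequality suffices for the proof.
\item For given sequences, the residues of this ratio can be compared, factor by factor, with those of an elementary function. The error is controlled by Hilbert's inequalities, a familiar tool for such products in second-order problems. They retain the cancellation in the kernel $1/(n-k)$, and therefore no logarithm is needed.
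\end{itemize}

Section~\ref{sec:prelim} contains the algebraic identities and the quoted results. Section~\ref{sec:asympt} treats the asymptotics on a ray and the case of zero coefficients. Theorem~\ref{thm:uniq} is proved in Section~\ref{sec:uniq} and Theorem~\ref{thm:sc} in Section~\ref{sec:exist}.

\smallskip

The following conventions are in force:
\begin{itemize}
\item A dot means $d/d\la$, and $C$ stands for positive constants whose values may change.
\item $f^\star(\la) := \overline{f(-\overline\la)}$. For matrices, this operation acts entrywise.
\item ``On $\Gamma$'' means that $\la = \rho^3 = \ii r^3$, $\rho = re^{\ii\pi/6}$, and $r \to +\infty$. Note that $f^\star = \overline f$ on $\Gamma$.
\item $\om := e^{2\pi\ii/3}$, $e_1 := (1,0,0)$, and $E_{jk}$ are the $3 \times 3$ matrix units.
\end{itemize}

\section{Preliminaries} \label{sec:prelim}

Write $q = \sigma'$ with a real $\sigma \in L_1$. Periodicity means that $p(x+1) = p(x)$ and that $\sigma(x+1) - \sigma(x)$ is constant. As in \cite{MS19, Bond23}, equation \eqref{eqv} is understood as the first-order system for the column $(y, y', y'' + (p + \ii\sigma)y)^{\mathsf T}$ whose fundamental matrix $Y(x,\la)$ satisfies
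\begin{equation} \label{sys}
Y' = AY, \quad Y(0,\la) = I, \qquad
A := \begin{bmatrix} 0 & 1 & 0 \\ -p-\ii\sigma & 0 & 1 \\ \la & -p+\ii\sigma & 0 \end{bmatrix}.
\end{equation}
The matrix $T(\la) = [T_{jk}(\la)] := Y(1,\la)$ is entire, and $\det T = 1$. The eigenvalues of $\mathcal L(p,q)$ and $\mathcal M(p,q)$ are, with multiplicities, the zeros of the respective characteristic functions
$$
d := T_{13}, \qquad D := \det\bigl[\, e_1;\ e_1Y(1,\cdot);\ e_1Y(2,\cdot) \,\bigr],
$$
where semicolons separate rows. The letters $\de$ and $\Delta$ are reserved for the products \eqref{prod}.

The Weyl-Yurko matrix $M(\la)$ is the unit lower-triangular meromorphic matrix such that $(TM)_{jk} = 0$ for $j + k \le 3$. Thus $M_{32} = -T_{12}/d$, and the first column of $M$ is proportional to the last column of $T^{-1}$. (Lemma~\ref{lem:ray} below shows that $d \not\equiv 0$.)

Adding a constant $\ga$ to $\sigma$ replaces $T$ by $(I + \ii\ga E_{31})\,T\,(I - \ii\ga E_{31})$. In the first row, this gives
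\begin{equation} \label{gauge}
e_1T \ \mapsto \ e_1T - \ii\ga d\, e_1.
\end{equation}

\begin{lem} \label{lem:alg}
We have
\begin{gather} \label{idD}
D = T_{12}\, d^\star + T_{23}^\star\, d, \\ \label{idDD}
DD^\star = (d^\star)^3 \quad \text{at the zeros of } d, \\ \label{idM}
M_{21} = M_{32}^\star, \qquad M_{31} = (T_{11}/d)^\star, \qquad M_{31} + M_{31}^\star = M_{21}M_{32}.
\end{gather}
\end{lem}

\begin{proof}
Let $J := E_{13} - E_{22} + E_{31}$. Then $(A^\star)^{\mathsf T}J + JA = 0$, so $(Y^\star)^{\mathsf T}JY$ does not depend on $x$, and $T^{-1} = J(T^\star)^{\mathsf T}J$. The first row and the last column of $T^{-1}$ are therefore
$$
(T_{33}^\star,\ -T_{23}^\star,\ d^\star) \qquad \text{and} \qquad (d^\star,\ -T_{12}^\star,\ T_{11}^\star)^{\mathsf T}.
$$
The column gives the first two relations in \eqref{idM}. The third one is the equality $(TT^{-1})_{13} = 0$ divided by $dd^\star$.

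By periodicity and \eqref{gauge}, the row $e_1Y(2,\cdot)$ differs from $e_1T^2$ by a multiple of $e_1T$. Hence
$$
D = \det[e_1;\ e_1T;\ e_1T^2] = \det[e_1T^{-1};\ e_1;\ e_1T],
$$
and expansion along the middle row gives \eqref{idD}. Finally, Cramer's rule yields $d^\star = (T^{-1})_{13} = T_{12}T_{23} - dT_{22}$. At a zero of $d$, we thus have $d^\star = T_{12}T_{23}$, $D = T_{12}d^\star$, and $D^\star = T_{23}d^\star$. This proves \eqref{idDD}.
\end{proof}

We need two known results of the two-point theory. Neither of them involves the problem $\mathcal M$.

\begin{prop}[{\cite[Theorem 2]{Bond21}}; see also {\cite[Section 4]{GYB}}] \label{prop:Weyl}
Let $p, \sigma, \tilde p, \tilde\sigma \in L_1(0,1)$. If $M \equiv \tilde M$, then $p = \tilde p$ and $q = \tilde q$.
\end{prop}

\begin{prop}[\cite{Bond23, Bond26}] \label{prop:sc}
Let $\la_n$, $n \ge 1$, be distinct numbers with $\operatorname{Re}\la_n < 0$ that satisfy \eqref{asla}, and let $\be_n \ne 0$.
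\begin{enumerate}
\item[(i)] If $\be_n = 3\la_n(1 + \eta_n/n)$ with $\{\eta_n\} \in l_2$, then there is a unique real pair $p \in L_2(0,1)$, $q \in W_2^{-1}(0,1)$ for which the zeros of $d$ are simple, coincide with $\{\la_n\}$, and satisfy $T_{12}(\la_n)/\dot d(\la_n) = \be_n$. Moreover, $\int_0^1 p\,dx = p_0$.
\item[(ii)] If, furthermore, \eqref{asla+} holds and
$$
\be_n = 3\la_n\Bigl(1 + \frac{p_0+p_1}{2\pi^2n^2} + \frac{\eta_n}{n^2}\Bigr), \quad \{\eta_n\} \in l_2,
$$
then $p \in W_2^1[0,1]$, $q \in L_2(0,1)$, $p(0) = p(1) = p_1$, and $\int_0^1 q\,dx = q_0$.
\end{enumerate}
\end{prop}

Part (i) is \cite[Theorems 2.3 and 2.5]{Bond23}, where it is written for the adjoint data $-\overline{\la_n}$, $-\overline{\be_n}$. Part (ii) comes from the preprint \cite[Proposition 2.5 and Section 8]{Bond26}, and we state it in the form in which \cite{Bond3p} quotes it. It is used only for the last assertion of Theorem~\ref{thm:sc}.

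Meromorphic functions will be identified by means of the following classical fact.

\begin{prop} \label{prop:PL}
Let $f$ be a quotient of two entire functions of order at most $1/3$. If $f$ has no poles and $f(\la) = o(|\la|)$ on $\Gamma$, then $f$ is constant.
\end{prop}

Indeed, $f$ has order at most $1/3$ by Hadamard's theorem. So $(f(\la) - f(0))/\la$ is an entire function of order less than $1/2$ that tends to zero along a ray. It vanishes by the Phragm\'en-Lindel\"of and Liouville theorems (see \cite{Lev96}).

\section{Asymptotics} \label{sec:asympt}

The next lemma is the only estimate that we need for a general equation \eqref{eqv}.

\begin{lem} \label{lem:ray}
The functions $T_{jk}$ and $D$ have order at most $1/3$. On $\Gamma$,
\begin{equation} \label{asT}
T_{jk} = \frac13 \rho^{j-k} e^{\rho} \Bigl(1 - \frac{2}{3\rho}\int_0^1 p\,dx + o(r^{-1})\Bigr).
\end{equation}
In particular, on $\Gamma$,
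\begin{equation} \label{ray}
d \sim \frac{e^\rho}{3\rho^2}, \qquad M_{32} = -\rho + o(1), \qquad M_{31} = O(r^2), \qquad \frac{D}{dd^\star} = \sqrt3\,r + o(1).
\end{equation}
\end{lem}

\begin{proof}
Let $\la = \rho^3$ with $|\arg\rho| \le \pi/3$, $|\rho| \ge 1$. Put $R := \operatorname{diag}(1,\rho,\rho^2)$ and $W := e^{-\rho x}R^{-1}YR$. Then $R^{-1}AR = \rho S + \rho^{-1}Q$, where
$$
S := E_{12} + E_{23} + E_{31}, \qquad Q := -(p+\ii\sigma)E_{21} - (p-\ii\sigma)E_{32}.
$$
Hence \eqref{sys} becomes
$$
W(x) = U(x) + \frac1\rho \int_0^x U(x-t)Q(t)W(t)\,dt, \qquad U(x) := e^{\rho x(S-I)}.
$$
The matrix $S$ is unitary with eigenvalues $1, \om, \om^2$, so $\|U(x)\| \le 1$ for $x \ge 0$. By Gronwall's inequality, $\|W(x)\| \le C$ on $[0,1]$. Together with \eqref{idD}, this proves the claim on the order. It also gives $W = U + O(\rho^{-1})$, whence
$$
W(1) = U(1) + \frac1\rho \int_0^1 U(1-t)Q(t)U(t)\,dt + O(\rho^{-2}).
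$$
On $\Gamma$, we have $U(x) = P + O(e^{-rx/2})$, where $P$ is the orthogonal projection onto $\ker(S-I)$. All entries of $P$ equal $1/3$, so $PQP = -\frac23 pP$. Now \eqref{asT} follows by dominated convergence.

By \eqref{asT}, both $T_{12}/d$ and $T_{23}/d$ equal $\rho + o(1)$, and $T_{11}/d = O(r^2)$. In view of \eqref{idD}, \eqref{idM}, and $\rho + \overline\rho = \sqrt3\,r$, we obtain \eqref{ray}.
\end{proof}

Let $d_0$ and $D_0$ correspond to $p = \sigma = 0$. Our comparison function is
$$
H_c(\la) := \frac{D_0(\la)}{d_0(c+\la)\,d_0(c-\la)}, \quad c \in \mathbb R.
$$
The shift $c$ will account for the constant $p_1$ in \eqref{asla+}. For $c = 0$, we have $H_0 = D_0/(d_0d_0^\star)$.

\begin{lem} \label{lem:free}
We have $\mu_n^0 = (\nu n)^3$ and $\la_n^0 = -t_n^3$, where $t_n > 0$ and $t_n = \nu(n+1/6) + O(e^{-n})$. Moreover,
\begin{equation} \label{prod0}
d_0(\la) = \frac12\prod_{n \ge 1}\Bigl(1 - \frac{\la}{\la_n^0}\Bigr), \qquad D_0(\la) = \prod_{n \in \Zo}\Bigl(1 - \frac{\la}{\mu_n^0}\Bigr),
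\end{equation}
and
\begin{equation} \label{res0}
\Res_{\la = \pm(t_n^3 + c)} H_c(\la) = \pm 3t_n^3\Bigl(1 + \frac{c}{3t_n^2} + O(n^{-3})\Bigr), \quad n \to \infty.
\end{equation}
\end{lem}

\begin{proof}
We use the solutions $e^{\om^j\rho x}$ of $y''' = \rho^3y$. In this basis, $D_0$ is a quotient of two Vandermonde determinants, and
$$
d_0(\rho^3) = \frac{1}{3\rho^2}\sum_{j=0}^2 \om^j e^{\om^j\rho}, \qquad
D_0(\rho^3) = \prod_{0 \le j < l \le 2} \frac{e^{\om^l\rho} - e^{\om^j\rho}}{(\om^l - \om^j)\rho} = \prod_{j=0}^2 \frac{\sin(\sqrt3\,\om^j\rho/2)}{\sqrt3\,\om^j\rho/2}.
$$
Euler's product for the sine gives $D_0(\la) = \prod_{n \ge 1}\bigl(1 - \la^2/(\nu n)^6\bigr)$, as claimed. Next,
$$
d_0(-t^3) = \frac{e^{t/2}}{3t^2}\,h(t), \qquad h(t) := 2\sin\Bigl(\frac{\sqrt3\,t}{2} - \frac\pi6\Bigr) + e^{-3t/2}.
$$
For $n \ge 1$, the sign of $h(\nu n)$ is $(-1)^{n+1}$. So $h$ has a zero $t_n \in (\nu n, \nu(n+1))$, and the equation $h(t_n) = 0$ gives the stated asymptotics. The function $f(\la) := d_0(\la)/\prod_{n \ge 1}(1 + \la/t_n^3)$ has no poles. Since $t_n < \nu(n+1)$, we get from \eqref{ray} that, on $\Gamma$,
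$$
|f|^2 \le |d_0|^2 \prod_{n \ge 2}\Bigl(1 + \frac{r^6}{(\nu n)^6}\Bigr)^{-1} = \frac{1 + (r/\nu)^6}{H_0} = O(r^5).
$$
By Proposition~\ref{prop:PL}, $f \equiv d_0(0) = 1/2$. Thus $\la_n^0 = -t_n^3$, and \eqref{prod0} holds.

As $H_c$ is even, it suffices to prove \eqref{res0} for the upper sign. Put $t := t_n$ and $\theta := c/(3t^2)$, so that $(t^3 + jc)^{1/3} = t + j\theta + O(t^{-5})$ for $j = 1,2$. Write $\simeq$ for equality up to a factor $1 + O(t^{-3})$. At $\la = t^3 + c$, the explicit formulas give
\begin{gather*}
D_0(\la) \simeq \frac{2e^{3(t+\theta)/2}}{3\sqrt3\,t^3}\sin\Bigl(\pi n + \frac\pi6 + \frac{\sqrt3\,\theta}{2}\Bigr) \simeq \frac{(-1)^ne^{3t/2}}{3\sqrt3\,t^3}(1 + 3\theta), \\
d_0(c+\la) \simeq \frac{e^t}{3t^2}(1 + 2\theta), \qquad
-\dot d_0(c-\la) = \frac{e^{t/2}h'(t)}{9t^4} \simeq \frac{(-1)^n\sqrt3\,e^{t/2}}{9t^4}.
\end{gather*}
The residue is the first quantity divided by the product of the other two, so it is $\simeq 3t^3(1+\theta)$.
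\end{proof}

\section{Uniqueness} \label{sec:uniq}

We recover the Weyl-Yurko matrix by separating the zeros of $d$ from those of $d^\star$.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
The functions $D/(dd^\star)$ and $\tilde D/(\tilde d\tilde d^\star)$ have the same zeros and poles, and their quotient tends to $1$ on $\Gamma$ by \eqref{ray}. So they coincide by Proposition~\ref{prop:PL}. In view of \eqref{idD}, this means that
$$
M_{32} - \tilde M_{32} = \bigl(T_{23}/d - \tilde T_{23}/\tilde d\,\bigr)^\star.
$$
The poles of the left side lie in $\{\la_n\}$, and those of the right side lie in $\{-\overline{\la_n}\}$. These sets are disjoint, so there are no poles. The left side tends to zero on $\Gamma$ by \eqref{ray}. Hence $M_{32} = \tilde M_{32}$.

Now \eqref{idM} gives $M_{21} = \tilde M_{21}$ and shows that $f := M_{31} - \tilde M_{31}$ satisfies $f = -f^\star$. The poles of $f$ lie in $\{-\overline{\la_n}\}$ and those of $f^\star$ in $\{\la_n\}$, so again there are none. Since $f = O(r^2)$ on $\Gamma$, it is constant, and $f = -f^\star$ forces $f = \ii\ga$ with $\ga \in \mathbb R$. Replace $\tilde\sigma$ by $\tilde\sigma + \ga$. By \eqref{gauge} and \eqref{idM}, this adds $\ii\ga$ to $\tilde M_{31}$ and preserves $\tilde M_{21}$, $\tilde M_{32}$, and $\tilde q$. Then $M = \tilde M$, and Proposition~\ref{prop:Weyl} applies.
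\end{proof}

\section{Existence} \label{sec:exist}

Let $\{\la_n\}$ and $\{\mu_n\}$ satisfy conditions 1--3 of Theorem~\ref{thm:sc}. By Lemma~\ref{lem:free}, the ratios $\la_n/\la_n^0$ and $\mu_n/\mu_n^0$ are $1 + O(n^{-2})$. So the products \eqref{prod} converge absolutely, and they have order $1/3$ because their zeros grow like $|n|^3$. By condition 1, the zeros of $\de\de^\star$ are simple. Define
\begin{equation} \label{defbe}
F := \frac{\Delta}{\de\de^\star}, \qquad \be_n := \Res_{\la = \la_n} F(\la) = \frac{\Delta(\la_n)}{\dot\de(\la_n)\,\de^\star(\la_n)}, \quad n \ge 1.
\end{equation}

To treat both parts of the theorem together, we put $s = 0$ and $p_1 = q_0 = 0$ when working with \eqref{asla}--\eqref{asmu}, and $s = 1$ when working with \eqref{asla+}--\eqref{asmu+}. For $n \ge 1$, let
$$
z_{-n} := \la_n, \quad z_n := -\overline{\la_n}, \quad a_{\pm n} := \pm\nu n, \quad
b_{\pm n} := \pm(t_n^3 + 2p_1)^{1/3} = \pm\nu(n + 1/6) + O(n^{-2}),
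$$
where the cube root is real. Since $p_0$, $p_1$, $q_0$ are real, the assumed asymptotics take the form
\begin{equation} \label{uv}
\mu_n = a_n^3 - 2p_0a_n + \ii q_0 + u_n, \qquad z_n = b_n^3 - 2p_0b_n + \ii q_0 + v_n, \qquad n \in \Zo,
\end{equation}
where the numbers $\eps_n := |n|^{s-1}(|u_n| + |v_n|)$ form an $l_2$-sequence. From now on, sums and products run over $n \in \Zo$ unless otherwise indicated. By \eqref{prod} and \eqref{prod0}, with $z^0_{\pm n} := \pm t_n^3$,
\begin{equation} \label{FH}
F(\la) = 4\prod_n \frac{\mu_n - \la}{\mu_n^0} \Big/ \prod_n \frac{z_n - \la}{z_n^0}, \qquad
H_{2p_1}(\la) = 4\prod_n \frac{a_n^3 - \la}{\mu_n^0} \Big/ \prod_n \frac{b_n^3 - \la}{z_n^0}.
\end{equation}
We compare these two functions first on $\Gamma$ and then at their poles.

\begin{lem} \label{lem:F}
On $\Gamma$, we have $\de/d_0 \to 1$ and $F = \sqrt3\,r + o(1)$.
\end{lem}

\begin{proof}
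Take $s = 0$. By \eqref{uv} and \eqref{FH},
$$
\frac{F}{H_0} = \prod_n \frac{1 + \xi_n}{1 + \zeta_n}, \qquad \frac{\de}{d_0} = \prod_{n < 0}(1 + \zeta_n), \qquad
\xi_n := \frac{u_n - 2p_0a_n}{a_n^3 - \la}, \quad \zeta_n := \frac{v_n - 2p_0b_n}{b_n^3 - \la}.
$$
For real $x$ and $\la = \ii r^3$, we have $|x^3 - \la| \ge C^{-1}(|x| + r)^3$. Since $a_n - b_n = O(1)$, it follows that
$$
|\zeta_n| \le \frac{C}{(|n| + r)^2}, \qquad |\xi_n - \zeta_n| \le \frac{C\eps_n}{(|n| + r)^2} + \frac{C}{(|n| + r)^3}.
$$
The first bound gives $\de/d_0 = 1 + O(r^{-1})$. The second one and the Cauchy-Schwarz inequality give $F/H_0 = 1 + O(r^{-3/2})$. It remains to recall that $H_0 = \sqrt3\,r + o(1)$ by \eqref{ray}.
\end{proof}

\begin{lem} \label{lem:be}
The numbers \eqref{defbe} satisfy
$$
\be_n = 3\la_n\Bigl(1 + \frac{p_0 + p_1}{2\pi^2n^2} + \frac{\eta_n}{n^{1+s}}\Bigr), \quad \{\eta_n\} \in l_2.
$$
\end{lem}

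\begin{proof}
As $\la_n \ne 0$, only large indices matter. Let $k \in \Zo$ with $|k|$ large. Call a quantity \emph{negligible} if its product with $k^{1+s}$ is square summable in $k$. For example, $O(|k|^{-2-s})$ is negligible. Put $b := b_k$ and
$$
g(x) := \frac{1}{x^2 + xb + b^2}, \qquad \text{so that} \quad |g^{(j)}(x)| \le \frac{C}{(|x| + |k|)^{2+j}}, \quad x \in \mathbb R, \ \ j = 0,1,2.
$$
By \eqref{FH},
$$
\Pi_k := \frac{\Res_{\la = z_k}F}{\Res_{\la = b^3}H_{2p_1}} = \prod_n \frac{\mu_n - z_k}{a_n^3 - b^3} \Big/ \prod_{n \ne k}\frac{z_n - z_k}{b_n^3 - b^3}.
$$
By \eqref{uv}, each factor here has the form
\begin{equation} \label{factor}
1 - 2p_0\,g(x) + \frac{w}{x^3 - b^3},
\end{equation}
where $(x,w) = (a_n, u_n - v_k)$, or $(x,w) = (b_n, v_n - v_k)$ with $n \ne k$. In both cases $|x - b| \ge C^{-1}(1 + |n-k|)$, and so
\begin{equation} \label{est}
|x^3 - b^3| \ge C^{-1}(1 + |n-k|)(n^2 + k^2), \qquad \frac{|w|}{n^2 + k^2} \le C\,\frac{\eps_n + \eps_k}{|k|^{1+s}}.
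\end{equation}
Therefore, the squared distances of the factors \eqref{factor} from $1$ add up to $O(|k|^{-3} + |k|^{-2-2s})$, which is negligible. Taking logarithms, we get $\ln\Pi_k = -2p_0\Sigma_1 + \Sigma_2$ up to a negligible term, where
$$
\Sigma_1 := g(b) + \sum_n \bigl(g(a_n) - g(b_n)\bigr), \qquad
\Sigma_2 := \sum_n \frac{u_n - v_k}{a_n^3 - b^3} - \sum_{n \ne k}\frac{v_n - v_k}{b_n^3 - b^3}.
$$

\emph{The sum $\Sigma_1$ telescopes.} For $n \ge 1$ and $a_0 := 0$, Taylor's formula gives
$$
g(a_{\pm n}) - g(b_{\pm n}) = \tfrac16\bigl(g(a_{\pm(n-1)}) - g(a_{\pm n})\bigr) + O\bigl((n + |k|)^{-4} + n^{-2}|k|^{-3}\bigr).
$$
Summing over $n$ and both signs, we find
$$
\Sigma_1 = g(b) + \tfrac13 g(0) + O(|k|^{-3}) = \frac{2}{3b^2} + O(|k|^{-3}).
$$

\emph{The sum $\Sigma_2$ is negligible.} Its term with $n = k$ is negligible by \eqref{est}. For $n \ne k$, we have $x^3 - b^3 = \nu^3(n^3 - k^3) + O(n^2 + k^2)$, so \eqref{est} yields
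$$
\frac{w}{x^3 - b^3} = \frac{w}{\nu^3(n^3 - k^3)} + O\Bigl(\frac{\eps_n + \eps_k}{|k|^{1+s}(n-k)^2}\Bigr).
$$
The errors have a negligible sum, because convolution with an $l_1$-sequence preserves $l_2$. In the main terms, $v_k$ cancels. After multiplication by $\nu^3k^{1+s}$, they give
\begin{equation} \label{hilb}
\sum_{n \ne k} \frac{n^{1-s}k^{1+s}}{n^3 - k^3} \cdot \frac{u_n - v_n}{n^{1-s}}.
\end{equation}
The second factor is bounded by $\eps_n$ in modulus. For $s = 0, 1$, the first one equals
$$
\frac{1}{3(n-k)} - \frac{n + (3s-1)k}{3(n^2 + nk + k^2)} = \frac{1}{3(n-k)} + O\Bigl(\frac{1}{|n| + |k|}\Bigr).
$$
By Hilbert's inequalities \cite[Chapters VIII, IX]{HLP}, the matrices $[(n-k)^{-1}]_{n \ne k}$ and $[(|n| + |k|)^{-1}]$ are bounded on $l_2(\Zo)$. So \eqref{hilb} is square summable in $k$, as required.

Combining these results with \eqref{res0} and \eqref{uv}, we have, up to negligible terms,
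$$
\Pi_k = 1 - \frac{4p_0}{3b^2}, \qquad \frac{\Res_{\la = b^3}H_{2p_1}}{3b^3} = 1 + \frac{2p_1}{3b^2}, \qquad \frac{b^3}{z_k} = 1 + \frac{2p_0}{b^2}.
$$
Their product $(3z_k)^{-1}\Res_{\la = z_k}F$ therefore equals $1 + 2(p_0 + p_1)/(3b^2)$ up to a negligible term. Since $3b^2 = 4\pi^2k^2 + O(|k|)$, the choice $k = -n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
After complex conjugation, \eqref{reld} reads
\begin{equation} \label{reld2}
\Delta(\la_n)\Delta^\star(\la_n) = \de^\star(\la_n)^3, \quad n \ge 1.
\end{equation}
The right side is nonzero by condition 1, so $\Delta(\la_n) \ne 0$ and $\be_n \ne 0$. By Lemma~\ref{lem:be}, Proposition~\ref{prop:sc}(i) applies to $\{\la_n, \be_n\}$, and so does Proposition~\ref{prop:sc}(ii) under \eqref{asla+}--\eqref{asmu+}. We obtain a real pair $(p,q)$ with the asserted smoothness and constants, for which $\mathcal L(p,q)$ has the spectrum $\{\la_n\}$. Let $T$, $d$, $D$ correspond to this pair. We claim that $D = \Delta$.

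The quotient $d/\de$ has no poles and tends to $1$ on $\Gamma$, by \eqref{ray} and Lemma~\ref{lem:F}. Hence $d = \de$. Then \eqref{idD} and \eqref{defbe} give
$$
D(\la_n) = T_{12}(\la_n)\,\de^\star(\la_n) = \be_n\dot\de(\la_n)\,\de^\star(\la_n) = \Delta(\la_n) \ne 0.
$$
Comparing \eqref{idDD} with \eqref{reld2}, we also get $D^\star(\la_n) = \Delta^\star(\la_n)$, that is, $D(-\overline{\la_n}) = \Delta(-\overline{\la_n})$. So the function
$$
\frac{\Delta - D}{\de\de^\star} = F - \frac{D}{dd^\star}
$$
has no poles. It tends to zero on $\Gamma$ by Lemma~\ref{lem:F} and \eqref{ray}, and hence vanishes by Proposition~\ref{prop:PL}. Thus $D = \Delta$, and $\{\mu_n\}$ is the spectrum of $\mathcal M(p,q)$, with multiplicities. The pair $(p,q)$ is unique by Theorem~\ref{thm:uniq}.
\end{proof}

\end{document}
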